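\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}

\newcommand{\HH}{\mathscr H}
\newcommand{\TT}{\mathscr T}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\val}{val}

\title{Postorder Preimages via Nested Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many decreasing plane trees have a prescribed postorder? Defant answered
this with a sum of products of Catalan numbers indexed by valid hook
configurations. We give a short proof of his formula and of the bijection behind
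it. The proof records a tree as a noncrossing family of intervals and cuts this
family along all of the hooks at once. His formulas for $S$-trees, for $d$-ary
trees, and for the stack-sorting map then follow by substitution.

\medskip\noindent
\textbf{Keywords:} decreasing plane tree; postorder; valid hook configuration;
bracket vector; stack-sorting
\end{abstract}

\section{Introduction}

A rooted plane tree labeled with distinct positive integers is \emph{decreasing}
if every child has a smaller label than its parent. Its \emph{postorder} is the
word formed by concatenating the postorders of the subtrees of the root, from
left to right, and appending the label of the root. Different trees can share a
postorder. For instance, $123$ comes both from a path and from a root with two
leaves. Motivated by West's stack-sorting map \cite{West}, Defant
\cite{Postorder} raised the following problem.

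\begin{question}\label{Q1}
Fix a permutation $\pi$. What is the number of decreasing plane trees of a given
type whose postorder is $\pi$?
\end{question}

The main theorem of \cite{Postorder} answers this for plane trees with no
restriction on degrees, by a bijection with pairs consisting of a \emph{valid
hook configuration} and a tuple of smaller trees. The original proof grows a tree
one leaf at a time and follows the way in which the smaller trees are embedded in
it. Defant later found a more conceptual route \cite{Troupes}, which applies to
families of colored binary trees called troupes. It rests on a tree version of
his Decomposition Lemma \cite{Counting}, which splits a tree and a permutation
into two pieces along one hook, and it reaches the formula by applying that lemma
repeatedly. More recently, he encoded the decreasing binary trees with a given
postorder by noncrossing partial matchings, using the fact that right subtrees
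occupy nested or disjoint intervals \cite[Proposition~3.1]{LogConcave}. That
encoding is close in spirit to ours, but it is specific to binary trees, and it
gives a sum over matchings in place of a sum of Catalan products.

We prove the main theorem of \cite{Postorder} for all degrees by regarding trees
and hook configurations as the same kind of object. A tree is a noncrossing
family of intervals, and a hook configuration is part of such a family. Two
observations then suffice. First, whether a tree is decreasing can be tested at
the descents of $\pi$ alone (Lemma~\ref{LemMax}). Second, the intervals missing
from a hook configuration can be chosen independently in each of its color
classes (Lemma~\ref{LemSplit}). The bijection becomes a union of sets. There is
no induction on hooks or descents, no passage to subpermutations, and no
surgery on trees.

The formulas and the bijection are Defant's; our contribution is the proof. The
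interval encoding is a form of the bracket vectors of Huang and Tamari
\cite{HuangTamari}, and factoring a noncrossing structure over regions is an idea
familiar from Kreweras's work on noncrossing partitions \cite{Kreweras}. We prove
what we need of both. The only fact quoted in the proof of the main theorem is
that there are $C_{q-1}$ plane trees with $q$ vertices, where
$C_r=\frac1{r+1}\binom{2r}{r}$ \cite{Stanley}.

We keep the terminology of \cite{Postorder}. Let $\mathbb N=\{0,1,2,\ldots\}$.
For $0\in S\subseteq\mathbb N$, an \emph{$S$-tree} is a rooted plane tree in
which the number of children of each vertex lies in $S$; thus an
$\mathbb N$-tree is an arbitrary rooted plane tree. In a \emph{$d$-ary plane
tree}, each vertex has $d$ ordered slots, each empty or holding one child.
Sections 2 and 3 prove the main theorem, and Sections 4 and 5 deduce its variants.

Throughout, $n\geq1$ and $\pi=\pi_1\cdots\pi_n\in S_n$ are fixed. A
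\emph{descent} is an index $i<n$ with $\pi_i>\pi_{i+1}$. We write
$[a,b]=\{a,a+1,\ldots,b\}$ and $[n]=[1,n]$. The point $(i,\pi_i)$ of the plot of
$\pi$, and a vertex labeled $\pi_i$, are both referred to by the position $i$.

\section{Valid Hook Configurations}

An \emph{arc} $i\to j$ is a pair of positions with $i<j$. It is a \emph{hook} if
$\pi_i<\pi_j$. A hook is drawn going up from $(i,\pi_i)$ and then right to
$(j,\pi_j)$, so $j$ is called its \emph{northeast endpoint}.

\begin{definition}[{\cite[Definition~2.1]{Postorder}}]\label{DefVHC}
A set $\HH$ of hooks is a \emph{valid hook configuration} of $\pi$ if the
following hold.
\begin{enumerate}[(a)]
\item No two hooks of $\HH$ start at the same position.
\item Some hook of $\HH$ starts at each descent.
\item If a hook of $\HH$ ends at $j$, then $\HH$ contains $j-1\to j$, and it
contains $i\to j$ for some descent $i$.
\item If $i\to j$ and $i'\to j'$ are in $\HH$, $\pi_j<\pi_{j'}$, and
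$|[i,j]\cap[i',j']|>1$, then $[i,j]\subseteq[i',j']$.
\end{enumerate}
We write $\mathcal H(\pi)$ for the set of these configurations, $NE(\HH)$ for the
set of northeast endpoints of $\HH$, and $w_j(\HH)$ for the number of hooks of
$\HH$ that end at $j$.
\end{definition}

\begin{remark}
In \cite{Postorder}, condition (d) is printed with $\pi_j\leq\pi_{j'}$. Taken
literally, this would stop two hooks from ending at the same point, which (c)
requires them to do. The strict inequality is the intended one.
\end{remark}

Two intervals \emph{cross} if they can be written as $[a,b]$ and $[a',b']$ with
$a<a'\leq b<b'$. A family of intervals is \emph{noncrossing} if no two members
cross, that is, if any two are disjoint or nested. The \emph{span} of an arc
$i\to j$ is the interval $[i+1,j]$. The inequality $|[i,j]\cap[i',j']|>1$ in (d)
says that two spans meet. Spans with a common right endpoint are always nested,
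so (d) implies that \emph{the spans of a valid hook configuration are
noncrossing}. The next lemma includes the converse.

\begin{lemma}\label{LemMax}
Let $A$ be a set of arcs with distinct starting points and noncrossing spans, and
suppose that a hook in $A$ starts at each descent. Then
$\pi_j=\max\{\pi_i,\ldots,\pi_j\}$ for every arc $i\to j$ in $A$. Consequently,
every arc in $A$ is a hook, and $A$ satisfies \textup{(d)}.
\end{lemma}

\begin{proof}
Suppose the maximum is $\pi_k$ with $k<j$. Then $k$ is a descent, so $A$ contains
a hook $k\to\ell$. If $k=i$, then $\ell=j$; if $k>i$, then $\ell\leq j$ because
the spans do not cross. Either way, $\pi_\ell>\pi_k$ contradicts the choice of
$k$. In the situation of (d), the two spans meet and so are nested. We have
$j'\notin[i,j]$ because $\pi_{j'}>\pi_j$, so the span of $i\to j$ is the inner one.
\end{proof}

Let $\HH\in\mathcal H(\pi)$ have hooks $i_t\to j_t$ for $1\leq t\leq m=|\HH|$,
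where $i_1<\cdots<i_m$. Give a position the \emph{color} $t$ if the shortest span
containing it is $[i_t+1,j_t]$, and the color $0$ if no span contains it. Let
$Q_t$ be the set of positions of color $t$, and let $q_t(\HH)=|Q_t|$.

This is the coloring of \cite{Postorder}, where each point takes the color of the
lowest hook passing over it or ending at it, with ties going to the hook that
starts farthest right. Indeed, by Lemma~\ref{LemMax}, no point in the span of a
hook is higher than that hook, and the inner of two nested hooks is weakly lower
than the outer one. We use three properties of the coloring.

\begin{enumerate}[(C1)]
\item \emph{Two positions have the same color if and only if they lie in exactly
the same spans.} The spans containing a position form a chain, which consists of
all the spans that contain its shortest member.
\item \emph{The minimum of $Q_0$ is $1$, and the minimum of $Q_t$ is $i_t+1$ for
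$t\geq1$.} No span contains $1$, and by (a), no span properly inside
$[i_t+1,j_t]$ contains $i_t+1$.
\item \emph{Each $j\in NE(\HH)$ is alone in its color class.} By (c), $\{j\}$ is a
span.
\end{enumerate}

\begin{example}\label{Ex1}
The permutation $\pi=31425678$ has descents $1$ and $3$. The hooks $1\to3$,
$2\to3$, $3\to6$, $5\to6$ form a valid hook configuration with spans $[2,3]$,
$[3,3]$, $[4,6]$, $[6,6]$. Its color classes $Q_0,\ldots,Q_4$ are
$\{1,7,8\}$, $\{2\}$, $\{3\}$, $\{4,5\}$, $\{6\}$.
\end{example}

\section{From Intervals to $\mathbb N$-Trees}

Let $Q=\{a_1<\cdots<a_q\}$ be a nonempty set of integers. A \emph{bracketing} of
$Q$ is a noncrossing family of intervals $[a_2,b_2],\ldots,[a_q,b_q]$ with
$b_s\in Q$ and $b_s\geq a_s$. Thus, exactly one interval begins at each element
of $Q$ other than the minimum.

Given an $\mathbb N$-tree $T$ with $q$ vertices, name its vertices
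$a_1,\ldots,a_q$ in postorder, write $p(a)$ for the parent of $a$, and put
\[
B(T)=\{[a_{s+1},p(a_s)]:1\leq s<q\}.
\]
The number of children of a vertex $b$ is the number of intervals of $B(T)$ that
end at $b$. The following encoding is classical.

\begin{lemma}\label{LemCode}
The map $T\mapsto B(T)$ is a bijection from the $\mathbb N$-trees with $q$
vertices to the bracketings of $Q$.
\end{lemma}

\begin{proof}
Only the order of $Q$ matters, so take $Q=[q]$. A bracketing is then the set of
spans of the arcs $i\to p(i)$ for a map $p\colon[q-1]\to[q]$ such that
\begin{equation}\label{EqParent}
p(i)>i,\qquad\text{and}\qquad p(k)\leq p(i)\ \text{ whenever }\ i<k<p(i).
\end{equation}
The parent map of a tree satisfies \eqref{EqParent}, since the vertices read
between $i$ and $p(i)$ are descendants of $p(i)$. It determines the tree, since
siblings are read from left to right.

Conversely, a map satisfying \eqref{EqParent} is the parent map of a tree rooted
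at $q$, in which we order siblings increasingly. Let $c_1<\cdots<c_w=q-1$ be the
children of $q$, and let $c_0=0$. If $c_{s-1}<k<c_s$, then $p(k)\leq c_s$, since
otherwise $q=p(c_s)\leq p(k)<q$. So the $s$th subtree of the root has vertex set
$[c_{s-1}+1,c_s]$, and by induction on $q$ the postorder is $12\cdots q$.
\end{proof}

For $\HH\in\mathcal H(\pi)$, let $F(\HH)$ be its set of spans. A
\emph{completion} of $\HH$ is a bracketing of $[n]$ that contains $F(\HH)$ and
has no other interval ending in $NE(\HH)$.

\begin{lemma}\label{LemSplit}
The completions of $\HH$ are precisely the disjoint unions
$F(\HH)\cup B_0\cup\cdots\cup B_m$ in which $B_t$ is a bracketing of $Q_t$ for
each $t$.
\end{lemma}

\begin{proof}
Let $B$ be a completion, and let $[a,b]\in B\setminus F(\HH)$. No span begins at
$a$ or ends at $b$, so a span containing just one of $a,b$ would cross $[a,b]$.
By (C1), $a$ and $b$ have the same color. Hence $B\setminus F(\HH)$ splits by
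color into noncrossing families $B_t$, and (C2) shows that $B_t$ is a bracketing
of $Q_t$.

Conversely, let $B$ be such a union. By (C2), each of $2,\ldots,n$ begins exactly
one of its intervals. By (C3), no interval of any $B_t$ ends in $NE(\HH)$, since
the only bracketing of a singleton is empty. It remains to exclude intervals
$[a,b],[a',b']\in B$ with $a<a'\leq b<b'$. Each of these contains exactly one
endpoint of the other. Spans do not cross each other, and by (C1) a span contains
both endpoints or neither endpoint of an interval in $B_t$. So neither interval
is a span. Thus $a,b$ share a color, and so do $a',b'$. A span containing $a$ and
$b$ contains $a'$, and a span containing $a'$ and $b'$ contains $b$. All four
endpoints therefore lie in the same spans, so the two intervals belong to the
same $B_t$. This is impossible because $B_t$ is noncrossing.
\end{proof}

Consider the pairs $(\HH,\TT)$ with $\HH\in\mathcal H(\pi)$ and
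$\TT=(T_0,\ldots,T_m)$, where $T_t$ is an $\mathbb N$-tree whose vertices are
named, in postorder, by the elements of $Q_t$. By the two lemmas, there is a
unique $\mathbb N$-tree $\tau=g(\HH,\TT)$ with postorder $\pi$ such that
\begin{equation}\label{EqUnion}
B(\tau)=F(\HH)\cup B(T_0)\cup\cdots\cup B(T_m).
\end{equation}

\begin{theorem}\label{ThmBij}
The map $g$ is a bijection from the pairs $(\HH,\TT)$ to the decreasing
$\mathbb N$-trees with postorder $\pi$. In $g(\HH,\TT)$, a vertex $j\in NE(\HH)$
has $w_j(\HH)$ children, and every other vertex has as many children as it has in
the tree $T_t$ containing it.
\end{theorem}

\begin{proof}
Let $\tau$ be any $\mathbb N$-tree with postorder $\pi$. View its edges as arcs
$i\to p(i)$, so that $B(\tau)$ is the set of their spans. Let $\HH_\tau$ consist
of all edges that end at the parent of a descent.

Suppose $\tau$ is decreasing. Then $\HH_\tau$ is a set of hooks satisfying (a)
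and (b). It satisfies (c) because the last child of a nonleaf $j$ is $j-1$, and
it satisfies (d) by Lemma~\ref{LemMax}. By construction, $B(\tau)$ is a
completion of $\HH_\tau$.

Suppose instead that $B(\tau)$ is a completion of some $\HH\in\mathcal H(\pi)$.
Then $\HH$ consists of all edges of $\tau$ that end in $NE(\HH)$. By (b), the
edge starting at each descent is a hook, so Lemma~\ref{LemMax}, applied to the
set of all edges, shows that $\tau$ is decreasing. By (b) and (c), $NE(\HH)$ is
the set of parents of descents, so $\HH=\HH_\tau$.

The decreasing trees with postorder $\pi$ therefore correspond bijectively to
valid hook configurations equipped with a completion. By Lemmas~\ref{LemCode}
and~\ref{LemSplit}, the completions of $\HH$ correspond bijectively to the tuples
$\TT$. For the last assertion, count the intervals in \eqref{EqUnion} that end at
a given vertex.
\end{proof}

There are $C_{q_t(\HH)-1}$ choices for $T_t$, so we have proved the main formula
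of \cite{Postorder}.

\begin{theorem}\label{ThmMain}
For every $\pi\in S_n$, the decreasing $\mathbb N$-trees with postorder $\pi$
number
\[
\sum_{\HH\in\mathcal H(\pi)}\ \prod_{t=0}^{|\HH|}C_{q_t(\HH)-1}.
\]
\end{theorem}

\begin{example}
In Example~\ref{Ex1}, the class $\{4,5\}$ has the single bracketing $\{[5,5]\}$,
and the class $\{1,7,8\}$ has the two bracketings $\{[7,7],[8,8]\}$ and
$\{[7,8],[8,8]\}$. This configuration accounts for two trees. Both contain the
four hooks and the edges $4\to5$ and $7\to8$, and the remaining edge is $6\to7$
or $6\to8$.
\end{example}

\begin{remark}
Our $g$ is the map of \cite[Theorem~3.1]{Postorder}, so that theorem is recovered
exactly. There, $T_t$ is labeled in postorder by the entries of color $t$ in
increasing order. This agrees with our naming because $\pi$ increases along each
color class. To see this, let $a<b$ share a color. If the maximum of $\pi$ on
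$[a,b]$ occurred at some $k<b$, then $k$ would be a descent and its hook would
end beyond $b$, giving a span that contains $b$ but not $a$. Now
\eqref{EqUnion} says that if a hook starts at $\ell<n$, then the parent of $\ell$
is the other end of that hook. Otherwise, $\ell+1$ has a predecessor $u$ in its
class $Q_t$, and the parent of $\ell$ is the parent of $u$ in $T_t$. These are
the two cases of the procedure in \cite{Postorder}.
\end{remark}

\section{Extensions and Refinements}

Let $x_0,x_1,\ldots$ be commuting variables. The weight $\wt(T)$ of an
$\mathbb N$-tree is the product over its vertices of $x_r$, where $r$ is the
number of children of the vertex. Let $W_q$ be the total weight of the unlabeled
$\mathbb N$-trees with $q$ vertices, and let $\Theta(\HH)$ be the set of colors
not used on $NE(\HH)$. Theorem~\ref{ThmBij} and (C3) immediately give the
following.

\begin{theorem}\label{ThmWt}
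With $\tau$ ranging over the decreasing $\mathbb N$-trees with postorder $\pi$,
\[
\sum_\tau\wt(\tau)=\sum_{\HH\in\mathcal H(\pi)}\ \prod_{j\in NE(\HH)}x_{w_j(\HH)}
\prod_{t\in\Theta(\HH)}W_{q_t(\HH)}.
\]
\end{theorem}

Theorems 4.1--4.4 of \cite{Postorder} are specializations. Let
$\mathcal H_S(\pi)$ be the set of $\HH\in\mathcal H(\pi)$ with $w_j(\HH)\in S$
for all $j$. Let $D_S(q)$ and $E_d(q)$ count the $S$-trees and the $d$-ary plane
trees with $q$ vertices.

\begin{corollary}\label{CorTypes}
The numbers of decreasing $S$-trees and of decreasing $d$-ary plane trees with
postorder $\pi$ are, respectively,
\[
\sum_{\HH\in\mathcal H_S(\pi)}\prod_{t=0}^{|\HH|}D_S(q_t(\HH))
\qquad\text{and}\qquad
\sum_{\HH\in\mathcal H_{[0,d]}(\pi)}\prod_{j=1}^n\binom{d}{w_j(\HH)}
\prod_{t=0}^{|\HH|}E_d(q_t(\HH)).
\]
\end{corollary}

\begin{proof}
For $S$-trees, set $x_r=1$ if $r\in S$ and $x_r=0$ otherwise. For $d$-ary trees,
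set $x_r=\binom dr$, the number of ways to place $r$ ordered children in $d$
slots. The colors outside $\Theta(\HH)$ contribute factors $D_S(1)=E_d(1)=1$.
\end{proof}

For $R\subseteq\mathbb N$, call a vertex an \emph{$R$-vertex} if its number of
children lies in $R$. Let $D_S(q;R,u)$ and $E_d(q;R,u)$ count the trees above
that have exactly $u$ such vertices, and let $u_R(\HH)$ count the $j\in NE(\HH)$
with $w_j(\HH)\in R$.

\begin{corollary}
Among the trees in Corollary~\ref{CorTypes}, the numbers having exactly $u$
$R$-vertices are, respectively,
\[
\sum_{\HH\in\mathcal H_S(\pi)}\ \sum_{(u_t)}\ \prod_{t\in\Theta(\HH)}D_S(q_t(\HH);R,u_t)
\]
and
\[
\sum_{\HH\in\mathcal H_{[0,d]}(\pi)}\ \prod_{j=1}^n\binom{d}{w_j(\HH)}
\sum_{(u_t)}\ \prod_{t\in\Theta(\HH)}E_d(q_t(\HH);R,u_t),
\]
where $(u_t)_{t\in\Theta(\HH)}$ ranges over the tuples of nonnegative integers
with sum $u-u_R(\HH)$.
\end{corollary}

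\begin{proof}
In the previous substitutions, multiply $x_r$ by a variable $y$ for each
$r\in R$, and extract the coefficient of $y^u$.
\end{proof}

\section{The Stack-Sorting Algorithm}

West's map $s$ fixes the empty word and satisfies $s(LmR)=s(L)s(R)m$, where $m$
is the largest letter. A decreasing binary plane tree is read in \emph{symmetric
order} by reading its left subtree, then its root, then its right subtree. As is
well known \cite{Bona}, this reading is a bijection from the decreasing binary
plane trees on $[n]$ to $S_n$, and the tree with reading $\sigma$ has postorder
$s(\sigma)$. Both facts follow by splitting $\sigma$ at its largest letter.

An entry of $\sigma$ is immediately followed (respectively, preceded) by a
smaller entry exactly when its vertex has a right (respectively, left) child. So
the number $\des(\sigma)$ of descents is the number of right edges. Likewise, the
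number $\val(\sigma)$ of \emph{valleys}, meaning entries with no smaller
neighbor, is the number of leaves. Let $L_q(z,y)$ be the generating polynomial of
the binary plane trees with $q$ vertices, where $z$ marks right edges and $y$
marks leaves.

\begin{theorem}\label{ThmStack}
If $\pi$ has $k$ descents, then every $\HH\in\mathcal H_{\{0,2\}}(\pi)$ has
$|\Theta(\HH)|=k+1$, and
\[
\sum_{\sigma\in s^{-1}(\pi)}z^{\des(\sigma)}y^{\val(\sigma)}
=z^k\sum_{\HH\in\mathcal H_{\{0,2\}}(\pi)}\ \prod_{t\in\Theta(\HH)}L_{q_t(\HH)}(z,y).
\]
\end{theorem}

\begin{proof}
In Theorem~\ref{ThmWt}, set $x_0=y$, $x_1=1+z$, $x_2=z$, and $x_r=0$ for
$r\geq3$, so that $W_q=L_q(z,y)$. If $j\in NE(\HH)$, then $j-1\to j$ is a hook,
so $j-1$ is not a descent and (c) gives $w_j(\HH)\geq2$. Hence only
configurations in $\mathcal H_{\{0,2\}}(\pi)$ contribute. In these, each
northeast endpoint receives two hooks, exactly one of them from a descent. Thus
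$|NE(\HH)|=k$, $|\HH|=2k$, and $|\Theta(\HH)|=k+1$.
\end{proof}

Setting $z=y=1$ gives the fertility formula \cite[Theorem~5.1]{Postorder}:
\[
|s^{-1}(\pi)|=\sum_{\HH\in\mathcal H_{\{0,2\}}(\pi)}\ \prod_{t\in\Theta(\HH)}C_{q_t(\HH)}.
\]
The refinements by descents and by valleys
\cite[Theorem~5.2 and Corollary~5.1]{Postorder} follow on inserting the standard
counts of binary plane trees by right edges and by leaves,
\[
[z^b]L_q(z,1)=\frac1q\binom qb\binom q{b+1},\qquad
[y^u]L_q(1,y)=2^{q-2u+1}\binom{q-1}{2u-2}C_{u-1}.
\]

\section{Concluding Remarks}

Lemma~\ref{LemSplit} makes no use of the values of $\pi$. It holds for every
noncrossing family of subintervals of $[2,n]$ that has distinct left endpoints
and contains $\{j\}$ for each of its right endpoints $j$. The permutation only
decides which of these families occur in the sum. We have considered weights that
depend on numbers of children, since these cover the results of \cite{Postorder}.
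We have not treated the general troupes of \cite{Troupes}, and it would be
interesting to describe them, and analogues of higher degree, in terms of
bracketings.

\begin{thebibliography}{9}

\bibitem{Bona}
M. B\'ona, \emph{Combinatorics of Permutations}, second edition. CRC Press, 2012.

\bibitem{Postorder}
C. Defant, Postorder preimages. Discrete Math. Theor. Comput. Sci. 19:1 (2017),
\#3. arXiv:1604.01723.

\bibitem{Counting}
C. Defant, Counting 3-stack-sortable permutations. J. Combin. Theory Ser. A 172
(2020). arXiv:1903.09138.

\bibitem{Troupes}
C. Defant, Troupes, cumulants, and stack-sorting. Adv. Math. 399 (2022).
arXiv:2004.11367.

\bibitem{LogConcave}
C. Defant, Log-concavity in Narayana transforms and stack-sorting fibers.
arXiv:2611.13479 (2026).

\bibitem{HuangTamari}
S. Huang and D. Tamari, Problems of associativity: a simple proof for the lattice
property of systems ordered by a semi-associative law. J. Combin. Theory Ser. A
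13 (1972), 7--13.

\bibitem{Kreweras}
G. Kreweras, Sur les partitions non crois\'ees d'un cycle. Discrete Math. 1
(1972), 333--350.

\bibitem{Stanley}
R. P. Stanley, \emph{Catalan Numbers}. Cambridge University Press, 2015.

\bibitem{West}
J. West, Permutations with forbidden subsequences and stack-sortable
permutations. Ph.D. thesis, MIT, 1990.

\end{thebibliography}
\end{document}
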